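\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of fractional Schauder estimates]{A short proof of the interior Schauder estimates for fractional elliptic equations in nondivergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior Schauder estimates of Stinga and Vaughan for the equation $(-a^{ij}(x)\partial_{ij})^su=f$, $0<s<1$, under the same hypotheses and with the same dependence of the constants. The solution is an integral of resolvents applied to $f$. A quadratic barrier controls the distance from each of these functions to $f$, and the result then follows from the classical interior estimates for second order equations. The extension problem is not used.
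\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the interior Schauder estimates for the nonlocal problem
\begin{equation}\label{eq:problem}
\begin{cases}
L^su=f&\hbox{in}~\Omega\\
u=0&\hbox{on}~\partial\Omega,
\end{cases}
\qquad L=-a^{ij}(x)\partial_{ij},\quad 0<s<1,
\end{equation}
where $\Omega\subset\R^n$, $n\geq1$, is a bounded domain.

This problem is connected with jump processes, thin obstacle problems and the fractional Monge--Amp\`ere equation. Stinga and Vaughan described these connections and proved a Harnack inequality in \cite{SV1}. They obtained the Schauder estimates in \cite{SV2}.

We work in their setting. Throughout, $\Omega$ satisfies the uniform exterior cone condition, and $(a^{ij}(x))$ is a symmetric matrix with entries in $C(\Omega)\cap L^\infty(\Omega)$ such that, for some $0<\lambda\leq\Lambda$,
\begin{equation}\label{eq:ellipticity}
\lambda|\xi|^2\leq a^{ij}(x)\xi_i\xi_j\leq\Lambda|\xi|^2\quad\hbox{for all}~x\in\Omega,~\xi\in\R^n.
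\end{equation}
Let $C_0(\Omega)$ be the space of continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$, with the supremum norm, and let $e^{-tL}$ be the semigroup of $L$ on this space. The fractional power is
\begin{equation}\label{eq:definition}
L^su=\lim_{\eps\to0}\frac{1}{\Gamma(-s)}\int_\eps^\infty(e^{-tL}u-u)\,\frac{dt}{t^{1+s}},
\end{equation}
and $\Dom(L^s)$ consists of those $u\in C_0(\Omega)$ for which the limit exists in $C_0(\Omega)$, see \cite{BBW}.

The result to be proved is \cite[Theorem 1.1]{SV2}.

\begin{thm}[Schauder estimates]\label{thm:main}
Let $\Omega$ and $a^{ij}$ be as above, let $0<\alpha<1$, and let $u\in\Dom(L^s)$ solve \eqref{eq:problem} with $f\in C_0(\Omega)\cap C^{0,\alpha}(\Omega)$. Suppose that one of the following holds:
\begin{enumerate}[$(1)$]
\item $0<\alpha+2s<1$ and $k=0$;
\item $1<\alpha+2s<2$ and $k=1$;
\item $2<\alpha+2s<3$, $k=2$, and $a^{ij}\in C^{0,\alpha+2s-2}(\Omega)$.
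\end{enumerate}
Then $u\in C^{k,\alpha+2s-k}_{\loc}(\Omega)$ and, for every $\Omega'\subset\subset\Omega$,
\[
\|u\|_{C^{k,\alpha+2s-k}(\Omega')}\leq C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{C^{0,\alpha}(\Omega)}\big).
\]
Here $C$ is determined by $n$, $s$, $\alpha$, $\lambda$, $\Lambda$, $\dist(\Omega',\partial\Omega)$ and the modulus of continuity of $a^{ij}$, which in case $(3)$ means their H\"older modulus.
\end{thm}

The proof in \cite{SV2} goes through an extension problem of Caffarelli--Silvestre type \cite{CSi}, which is a degenerate or singular equation in $n+1$ variables. For that equation the authors develop a notion of viscosity solution, a Hopf lemma and a Harnack inequality in a Monge--Amp\`ere geometry. They then adapt the compactness and iteration method of Caffarelli \cite{Caffarelli}. Their results on the extension equation are of independent interest, and we neither use nor reprove them.

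Our proof stays in $\Omega$. For $r>0$, let $v_r$ solve the uniformly elliptic problem
\begin{equation}\label{eq:vr}
\begin{cases}
v_r+r^2Lv_r=f&\hbox{in}~\Omega\\
v_r=0&\hbox{on}~\partial\Omega.
\end{cases}
\end{equation}
By the classical formula of Balakrishnan \cite{Bal}, $u$ is a constant multiple of $\int_0^\infty v_r\,r^{2s-1}\,dr$. The key point is that comparison with a paraboloid gives $|v_r-f|\leq Cr^\alpha$. This one inequality bounds both $r^2Lv_r$ and the oscillation of $v_r$ on balls of radius $r$, so $v_r$ obeys the same gradient estimates as a mollification of $f$ at scale $r$. To compare values at two points $x$ and $y$, we split the integral at $r=|x-y|$. We do this for $u$ in case $(1)$, for $\nabla u$ in case $(2)$, and for $Lu$ in case $(3)$. Apart from the semigroup needed to state the theorem, we use only the maximum principle and the textbook interior estimates for $L$ itself.

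Several of these ideas have a long history. Komatsu \cite[Theorem 2.6]{Komatsu} showed that fractional powers shift the interpolation spaces defined by the decay of the resolvent, and the inequality $|v_r-f|\leq Cr^\alpha$ says that $f$ lies in one of his spaces. For regular domains and uniformly continuous coefficients, those spaces are identified with H\"older spaces by means of estimates up to the boundary, see Lunardi \cite[Chapter 3]{Lunardi}. Our argument can be seen as a direct, interior version of this approach, in which the barrier takes the place of the boundary theory. Splitting an integral over scales is also the usual way to get H\"older estimates from semigroups, see \cite{Stinga} for the method of semigroups for the fractional Laplacian. For more regular coefficients and domains, Grubb \cite{Grubb} used complex interpolation to obtain global H\"older regularity with an arbitrarily small loss in the exponent. The divergence form case is due to Caffarelli--Stinga \cite{CSt}.

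Section \ref{sec:powers} derives the resolvent formula for $u$ from \eqref{eq:definition}. Section \ref{sec:approx} contains the estimates for $v_r$, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Fractional power operators and resolvents}\label{sec:powers}

We write $\|\cdot\|_\infty$ for the supremum norm in $\Omega$. With the domain
\[
\Dom(L)=\{v\in C_0(\Omega)\cap W^{2,n}_{\loc}(\Omega):Lv\in C_0(\Omega)\},
\]
the operator $-L$ generates a $C_0$-semigroup on $C_0(\Omega)$, and $\|e^{-tL}\|\leq Me^{-\omega t}$ for some $M,\omega>0$. This is the result of Arendt--Sch\"atzle \cite[Proposition 4.7]{AS} on which the definition of $L^s$ rests, see \cite[Section 3.2]{SV1}. The numbers $M$ and $\omega$ serve only to justify the convergence of integrals in this section.

In particular, $L$ is closed and, for $f\in C_0(\Omega)$, problem \eqref{eq:vr} has the solution
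\begin{equation}\label{eq:laplace}
v_r=(I+r^2L)^{-1}f=\frac1{r^2}\int_0^\infty e^{-t/r^2}e^{-tL}f\,dt\in\Dom(L).
\end{equation}
The map $r\mapsto v_r$ is continuous from $(0,\infty)$ to $C_0(\Omega)$, and $\|v_r\|_\infty\leq M(1+\omega r^2)^{-1}\|f\|_\infty$.

The next formula is well known \cite{Bal}. For completeness, we check it directly from \eqref{eq:definition} by the standard computation for Marchaud derivatives, compare \cite{BBW} and \cite[Section 6]{SKM}.

\begin{lem}\label{lem:formula}
If $u\in\Dom(L^s)$ and $L^su=f$, then
\begin{equation}\label{eq:formula}
u=c_s\int_0^\infty v_r\,r^{2s-1}\,dr,\qquad c_s=\frac{2}{\Gamma(s)\Gamma(1-s)},
\end{equation}
where the integral converges absolutely in $C_0(\Omega)$.
\end{lem}

\begin{proof}
Absolute convergence follows from the bound on $\|v_r\|_\infty$. By \eqref{eq:laplace} and Fubini's theorem, the right hand side of \eqref{eq:formula} equals
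\[
Gf:=\frac1{\Gamma(s)}\int_0^\infty e^{-tL}f\,t^{s-1}\,dt,
\]
and $G$ is a bounded operator on $C_0(\Omega)$. Let $f_\eps$ be the expression under the limit in \eqref{eq:definition}. For $\tau>\eps$ we have
\[
\int_\eps^\tau(\tau-t)^{s-1}\,\frac{dt}{t^{1+s}}=\Big[-\frac{(\tau/t-1)^s}{s\tau}\Big]_{t=\eps}^{t=\tau}=\frac{(\tau-\eps)^s}{s\tau\eps^s}.
\]
Hence the semigroup law and Fubini's theorem give
\[
Gf_\eps=\frac{1}{\Gamma(s)\Gamma(-s)}\int_0^\infty\frac{(\tau-\eps)_+^s-\tau^s}{s\tau\eps^s}\,e^{-\tau L}u\,d\tau=\int_0^\infty\kappa(\sigma)\,e^{-\eps\sigma L}u\,d\sigma,
\]
where $\kappa(\sigma)=\frac{c_s}{2\sigma}\big(\sigma^s-(\sigma-1)_+^s\big)$ is integrable on $(0,\infty)$. Letting $\eps\to0$, we get $Gf=(\int_0^\infty\kappa)\,u$. The same computation for the scalar semigroup $e^{-t}$, with $u=f=Gf=1$, shows that $\int_0^\infty\kappa=1$.
\end{proof}

\section{Approximation lemma}\label{sec:approx}

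In this section we show that $v_r$ approximates $f$ at scale $r$. We use the usual H\"older seminorms and norms
\[
[g]_{C^\theta(E)}=\sup_{\substack{x,y\in E\\x\neq y}}\frac{|g(x)-g(y)|}{|x-y|^\theta},\qquad
\|g\|_{C^{k,\theta}(E)}=\sum_{j=0}^k\|D^jg\|_{L^\infty(E)}+[D^kg]_{C^\theta(E)}.
\]

\subsection{Classical estimates}

We need three facts about the differential operator $L$.

\begin{prop}[See \cite{GT}]\label{prop:classical}
Let $v\in W^{2,n}_{\loc}(\Omega)\cap C(\overline\Omega)$ with $Lv\in L^\infty(\Omega)$. Let $0<\theta<1$, and let $B_\rho\subset B_{2\rho}\subset\subset\Omega$ be concentric balls with $\rho\leq1$.
\begin{enumerate}[$(a)$]
\item If $r>0$, $v+r^2Lv\leq0$ a.e.~in $\Omega$ and $v\leq0$ on $\partial\Omega$, then $v\leq0$ in $\Omega$.
\item We have $v\in C^{1,\theta}(B_\rho)$ and
\[
\rho\|\nabla v\|_{L^\infty(B_\rho)}+\rho^{1+\theta}[\nabla v]_{C^\theta(B_\rho)}\leq C\big(\|v\|_{L^\infty(B_{2\rho})}+\rho^2\|Lv\|_{L^\infty(B_{2\rho})}\big),
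\]
where $C$ depends only on $n,\lambda,\Lambda,\theta$ and a modulus of continuity of $a^{ij}$ in $B_{2\rho}$.
\item If $a^{ij},Lv\in C^{0,\theta}(B_{2\rho})$, then $v\in C^{2,\theta}(B_\rho)$ and
\[
\|v\|_{C^{2,\theta}(B_\rho)}\leq C\big(\|v\|_{L^\infty(B_{2\rho})}+\|Lv\|_{C^{0,\theta}(B_{2\rho})}\big),
\]
where $C$ depends only on $n,\lambda,\Lambda,\theta,\rho$ and a bound for $[a^{ij}]_{C^\theta(B_{2\rho})}$.
\end{enumerate}
\end{prop}

Part $(a)$ is the maximum principle \cite[Theorem 9.1]{GT}. For $\rho=1$, part $(b)$ is the interior $W^{2,p}$ estimate \cite[Theorem 9.11 and Lemma 9.16]{GT} with $p=n/(1-\theta)$, followed by Morrey's embedding. The case $\rho<1$ follows by rescaling, which can only improve the modulus of continuity of the coefficients. Part $(c)$ is the Schauder estimate for second order equations \cite[Theorem 9.19 and Corollary 6.3]{GT}. When $n=1$, both $(b)$ and $(c)$ are immediate from $v''=-Lv/a^{11}$.

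\subsection{Estimates for the resolvent}

\begin{notation}\label{not:ball}
From now on we fix $\Omega'\subset\subset\Omega$ and $x_0\in\Omega'$, and put
\[
d=\min\big\{1,\tfrac15\dist(\Omega',\partial\Omega)\big\},\qquad B=B_{d/2}(x_0).
\]
For every $x\in B$, the ball $B_{2d}(x)$ lies in the compact set
\[
K=\big\{y\in\Omega:\dist(y,\partial\Omega)\geq\tfrac12\dist(\Omega',\partial\Omega)\big\},
\]
on which the $a^{ij}$ are uniformly continuous. Constants $C$ depend only on the quantities listed in Theorem \ref{thm:main} and on the exponent $\theta$, when one appears. In particular, they do not depend on $r$ or $x_0$.
\end{notation}

\begin{lem}\label{lem:approx}
Let $f\in C_0(\Omega)$ with $\|f\|_{C^{0,\alpha}(\Omega)}\leq1$, and let $r>0$. Then $\|v_r\|_\infty\leq1$ and
\begin{equation}\label{eq:close}
r^2\|Lv_r\|_\infty=\|f-v_r\|_\infty\leq C\min\{r,1\}^\alpha.
\end{equation}
Moreover, if $x\in B$, $0<\theta<1$ and $\rho=\min\{r,d\}$, then
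\begin{equation}\label{eq:gradient}
\|\nabla v_r\|_{L^\infty(B_\rho(x))}\leq C\rho^{\alpha-1}\quad\hbox{and}\quad[\nabla v_r]_{C^\theta(B_\rho(x))}\leq C\rho^{\alpha-1-\theta}.
\end{equation}
\end{lem}

\begin{proof}
Proposition \ref{prop:classical}$(a)$, applied to $\pm v_r-1$, gives $\|v_r\|_\infty\leq1$. Thus $\|f-v_r\|_\infty\leq2$. Now fix $x\in\Omega$ and consider the paraboloid
\[
\phi(y)=r^\alpha\Big(1+2n\Lambda+\frac{|y-x|^2}{r^2}\Big).
\]
By \eqref{eq:ellipticity}, $-2n\Lambda r^\alpha\leq r^2L\phi\leq0$. Since $1+t^2\geq t^\alpha$ for $t\geq0$, we have, for $y\in\Omega$,
\[
\phi(y)\geq\phi(y)+r^2L\phi(y)\geq r^\alpha\Big(1+\frac{|y-x|^2}{r^2}\Big)\geq|y-x|^\alpha\geq|f(y)-f(x)|.
\]
The function $v=v_r-f(x)$ satisfies $v+r^2Lv=f-f(x)$ in $\Omega$. On $\partial\Omega$ both $v_r$ and $f$ vanish, so $|v|=|f-f(x)|\leq\phi$ there. Applying Proposition \ref{prop:classical}$(a)$ to $\pm v-\phi$, we find that $|v|\leq\phi$ in $\Omega$. At $y=x$ this reads
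\[
|v_r(x)-f(x)|\leq(1+2n\Lambda)r^\alpha,
\]
and \eqref{eq:close} follows.

Next let $x\in B$. Since $\rho\leq r$ and $\min\{r,1\}\leq\rho/d$, estimate \eqref{eq:close} gives
\[
|v|+\rho^2|Lv|\leq|v_r-f|+|f-f(x)|+r^2|Lv_r|\leq C\rho^\alpha\quad\hbox{in}~B_{2\rho}(x).
\]
Proposition \ref{prop:classical}$(b)$ for $v$ now yields \eqref{eq:gradient}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\gamma=\alpha+2s$. By linearity, we may assume that $\|u\|_\infty+\|f\|_{C^{0,\alpha}(\Omega)}\leq1$. It suffices to prove that
\begin{equation}\label{eq:goal}
\|u\|_{C^{k,\gamma-k}(B_{d/4}(x_0))}\leq C.
\end{equation}
Indeed, $x_0\in\Omega'$ is arbitrary, and the H\"older quotient of $D^ku$ at two points of $\Omega'$ at distance at least $d/4$ is at most $C\|D^ku\|_{L^\infty(\Omega')}$. Below, $x$ and $y$ are distinct points of $B$ and $h=|x-y|$. Note that $h<d$, so \eqref{eq:gradient} applies on the segment from $x$ to $y$ whenever $r>h$.

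In cases $(1)$ and $(2)$ we first remove the large scales. By Lemma \ref{lem:formula},
\[
u=u_0+w,\qquad u_0=c_s\int_0^dv_r\,r^{2s-1}\,dr,\qquad w=c_s\int_d^\infty v_r\,r^{2s-1}\,dr.
\]
Since $\|v_r\|_\infty\leq1$, we have $\|u_0\|_\infty\leq C$, and therefore $\|w\|_\infty\leq\|u\|_\infty+\|u_0\|_\infty\leq C$. Since $L$ is closed and $\|Lv_r\|_\infty\leq2r^{-2}$, we also have $w\in\Dom(L)$ and
\[
\|Lw\|_\infty\leq2c_s\int_d^\infty r^{2s-3}\,dr\leq C.
\]
Take $\theta=\gamma/2$, so that $\gamma-1<\theta<1$. Proposition \ref{prop:classical}$(b)$ gives $\|w\|_{C^{1,\theta}(B)}\leq C$, and hence $w$ satisfies \eqref{eq:goal}. In these two cases it remains to estimate $u_0$.

\subsection{Proof of Theorem \ref{thm:main}(1)}

If $r\leq h$, then \eqref{eq:close} gives
\[
|v_r(x)-v_r(y)|\leq|f(x)-f(y)|+Cr^\alpha\leq Ch^\alpha.
\]
If $h<r\leq d$, then \eqref{eq:gradient} gives $|v_r(x)-v_r(y)|\leq Chr^{\alpha-1}$. As $\gamma<1$,
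\[
|u_0(x)-u_0(y)|\leq Ch^\alpha\int_0^hr^{2s-1}\,dr+Ch\int_h^dr^{\gamma-2}\,dr\leq Ch^\gamma.
\]
This proves \eqref{eq:goal}.\qed

\subsection{Proof of Theorem \ref{thm:main}(2)}

By \eqref{eq:gradient}, $|\nabla v_r|\,r^{2s-1}\leq Cr^{\gamma-2}$ in $B$ for $r\leq d$. This bound is integrable on $(0,d)$ because $\gamma>1$. So we may differentiate under the integral sign, and $u_0\in C^1(B)$ with $|\nabla u_0|\leq C$. We use the first estimate in \eqref{eq:gradient} for $r\leq h$ and the second one for $r>h$. As $\theta>\gamma-1$,
\[
|\nabla u_0(x)-\nabla u_0(y)|\leq C\int_0^hr^{\gamma-2}\,dr+Ch^\theta\int_h^dr^{\gamma-2-\theta}\,dr\leq Ch^{\gamma-1}.
\]
This proves \eqref{eq:goal}.\qed

\subsection{Proof of Theorem \ref{thm:main}(3)}

By \eqref{eq:close}, $\|Lv_r\|_\infty r^{2s-1}\leq C\min\{r,1\}^\alpha r^{2s-3}$. This bound is integrable on $(0,\infty)$ because $\gamma>2$ and $s<1$. Since $L$ is closed, \eqref{eq:formula} shows that $u\in\Dom(L)$, with
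\[
Lu=c_s\int_0^\infty(f-v_r)\,r^{2s-3}\,dr\qquad\hbox{and}\qquad\|Lu\|_\infty\leq C.
\]
If $r\leq h$, the values of $f-v_r$ at $x$ and $y$ differ by at most $Cr^\alpha$, by \eqref{eq:close}. If $r>h$, they differ by at most $h^\alpha+Ch\min\{r,d\}^{\alpha-1}\leq Ch^\alpha$, by \eqref{eq:gradient}. Therefore,
\[
|Lu(x)-Lu(y)|\leq C\int_0^hr^{\gamma-3}\,dr+Ch^\alpha\int_h^\infty r^{2s-3}\,dr\leq Ch^{\gamma-2}.
\]
Thus $\|Lu\|_{C^{0,\gamma-2}(B)}\leq C$. Since $a^{ij}\in C^{0,\gamma-2}(\Omega)$, Proposition \ref{prop:classical}$(c)$ with $\theta=\gamma-2$ and $\rho=d/4$ gives \eqref{eq:goal}.\qed

\end{document}
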